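\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}} \def\bft{{\mathbf t}} \def\bfu{{\mathbf u}}
\def\bfz{{\mathbf z}} \def\bfsig{{\boldsymbol\sigma}}
\def\calB{{\mathcal B}} \def\calG{{\mathcal G}} \def\calO{{\mathcal O}}
\def\calP{{\mathcal P}} \def\calX{{\mathcal X}}
\def\Q{{\mathbb Q}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\E{{\mathbb E}} \def\F{{\mathbb F}} \def\AA{{\mathbf A}}
\def\gra{{\mathfrak a}} \def\grb{{\mathfrak b}} \def\grc{{\mathfrak c}}
\def\grf{{\mathfrak f}} \def\grm{{\mathfrak m}} \def\grp{{\mathfrak p}}
\def\grq{{\mathfrak q}} \def\grA{{\mathfrak A}} \def\grP{{\mathfrak P}}
\def\eps{\varepsilon} \def\sm{{\rm sm}} \def\ab{{\rm ab}}
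\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\LIM}{LIM}

\begin{document}

\title{Integral norms as products of linear polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be an arbitrary extension of number fields. We study the affine
variety on which a product of linear polynomials over $F$, no two of them
parallel, is equal to a norm from $K$ to $F$. There is no restriction on the
number of polynomials. When their multiplicities are coprime, we prove strong
approximation with Brauer--Manin obstruction for the smooth locus, subject to
a sign condition at the real places. The analytic ingredient is a Green--Tao
theorem over $F$ for primes that split in a given non-abelian extension. We
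derive it from a theorem of Kai by means of Brauer's characterisation of
characters.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $F$ is a number field of degree $m$ with ring of integers
$\calO$, and $V=F\otimes_\Q\R$. Let $K/F$ be an extension of degree $n\geq2$.
Having chosen a basis, we view $\bfz\in F^n$ as an element of $K$ and denote
its norm by $N(\bfz)$. Let $L_1,\ldots,L_s$ be polynomials of degree one in
$\bft=(t_1,\ldots,t_r)$ with coefficients in $F$, and let $\ell_i$ be the
homogeneous part of $L_i$. Our subject is the set of integral points on the
affine hypersurface $X$ with equation
\begin{equation}\label{main}
\prod_{i=1}^s L_i(\bft)^{e_i}=cN(\bfz),
\end{equation}
where $c\in F^*$ and the $e_i$ are positive integers.

For rational points, the sufficiency of the Brauer--Manin obstruction was
proved in \cite{HBS} and \cite{CHS} for two factors over $\Q$. Schindler and
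Skorobogatov \cite{SS} treated $2r$ sufficiently general factors over any
number field. The method of Green, Tao and Ziegler \cite{GT,GTZ} allows
arbitrarily many factors. It was applied by Browning and Matthiesen \cite{BM}
when $F=\Q$, and by Kai \cite{Kai}, following \cite{HSW}, when $K/F$ is
cyclic. See \cite{AW} for recent progress with a quadratic factor. For
integral points the closest result is due to Derenthal and Wei \cite{DW}, who
used \cite{BM} to prove strong approximation with Brauer--Manin obstruction
for products of linear polynomials in at least two variables over $\Q$. Here
both $F$ and $K$ are arbitrary. We make one assumption on the $L_i$.

\smallskip
Condition I. {\em The linear forms $\ell_1,\ldots,\ell_s$ are pairwise
non-proportional.}
\smallskip

Let $K^\ab$ be the largest abelian extension of $F$ inside $K$. The cyclic
algebras $(L_i,\chi)$, where $\chi$ is a character of $\Gal(K^\ab/F)$,
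generate a finite subgroup $\calB$ of the Brauer group of the smooth locus
$X_\sm$; see Lemma \ref{unram}. Call an adelic point $(M_\nu)$ of $X_\sm$
\emph{unbounded} if, for each real place $\nu$, the connected component of
$M_\nu$ in $X_\sm(F_\nu)$ has a point where $L_i(\bft)\ell_i(\bft)>0$ for all
$i$. Some hypothesis of this kind is necessary, see \cite{DW}. We write
$\AA_f$ for the finite ad\`eles of $F$.

\begin{theorem}\label{thm1}
Suppose that Condition I holds and $\gcd(e_1,\ldots,e_s)=1$. If an unbounded
adelic point of $X_\sm$ is orthogonal to $\calB$, then its image in
$X_\sm(\AA_f)$ belongs to the closure of $X_\sm(F)$.
\end{theorem}

For example, if $K/F$ is a non-Galois extension of prime degree, then
$X_\sm(F)$ is dense in $X_\sm(\AA_f)$. The theorem extends to irreducible
factors of any degree, provided they are linear in some of the variables.

\begin{corollary}\label{cor1}
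Let $P_1,\ldots,P_s\in F[\bfu,\bft]$ be irreducible polynomials of degree one
in $\bft$ that satisfy Condition I over $F(\bfu)$. Suppose that
$\gcd(e_1,\ldots,e_s)=1$ and that every real place of $F$ extends to a real
place of $K$. Let $X'$ be given by $\prod P_i^{e_i}=cN(\bfz)$. If an adelic
point of $X'_\sm$ is orthogonal to the classes $(P_i,\chi)$, then its image
in $X'_\sm(\AA_f)$ belongs to the closure of $X'_\sm(F)$.
\end{corollary}

One may take $P_i=\det(\mathbf T+A_i)$, where $\mathbf T$ is a square matrix
of variables of size at least two and the $A_i$ are distinct. For rational
points, homogenisation removes all conditions on the factors.

\begin{corollary}\label{cor2}
For arbitrary $L_i$ and $e_i$, the rational points of a smooth and proper
model of $X$ are dense in its Brauer--Manin set.
\end{corollary}

Descent leads to the system of equations
\begin{equation}\label{system}
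L_i(\bft)=N_{K_i/F}(y_i),\qquad 1\leq i\leq s,
\end{equation}
in which we allow different finite extensions $K_i/F$. A finite set of places
$S$, containing the infinite ones, is \emph{good} if every $\grp\notin S$ has
the following properties. It is unramified in each $K_i$, its norm exceeds
$s$, the $L_i$ are integral at $\grp$, and no $\ell_i$ vanishes identically
modulo $\grp$. An element of $V$ is \emph{totally positive} if it is
invertible and its real components are positive.

\begin{theorem}\label{thm2}
Assume Condition I and let $S$ be good. For $\nu\in S$ let
$(\bft_\nu,y_{i,\nu})$ be a solution of \eqref{system} over $F_\nu$ with all
$L_i(\bft_\nu)\neq0$. Let $\bfa\in V^r$ be such that each
$(\ell_i(\bfa_\nu)/L_i(\bft_\nu))_{\nu\mid\infty}$ is totally positive. Then
\eqref{system} has $S$-integral solutions $(\bft,y_i)$ such that

{\rm (i)} $(\bft,y_i)$ is as close as we like to $(\bft_\nu,y_{i,\nu})$ for
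finite $\nu\in S$;

{\rm (ii)} $y_i$ has the prescribed signs at the real places of $K_i$;

{\rm (iii)} $\prod_i L_i(\bft)$ is square-free in $\calO_S$;

{\rm (iv)} $\bft/T$ is as close as we like to $\bfa$, for some large real
$T$.
\end{theorem}

This follows from a result on prime values of linear polynomials.

\begin{theorem}\label{thm3}
Let $E/F$ be a finite Galois extension whose maximal abelian subextension
lies in the narrow ray class field modulo $\grf$. Let
$L_1,\ldots,L_s\in\calO[\bft]$ satisfy Condition I and be congruent to $1$
modulo $\grf$. Suppose that no prime ideal divides all values of
$\prod L_i$ on $\calO^r$. Let $\bfa\in V^r$ be such that each $\ell_i(\bfa)$
is totally positive. Then there are sequences $T\to\infty$ and
$\bft\in\calO^r$, with $\bft/T\to\bfa$, such that the $L_i(\bft)$ generate
distinct prime ideals which split completely in $E$.
\end{theorem}

For abelian $E/F$ this is contained in \cite{Kai}. Chebotarev conditions over
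$\Q$ are studied in \cite{FKT}. Our passage from the abelian case to the
general one needs no further information on nilsequences. We apply Kai's
theorem to all the intermediate fields of $E/F$, as in Deuring's approach to
the Chebotarev theorem, and insert small primes in the manner of Daboussi and
K\'atai. This shows that a certain average over primes is multiplicative on
every nilpotent subgroup of $\Gal(E/F)$. Brauer's theorem then forces it to
factor through the abelianisation.

We fall short of a complete treatment of \eqref{main}. Parallel factors are
excluded from Theorem \ref{thm1}, and with them the case $r=1$, $s\geq2$.
That case includes the tuples conjecture for sums of two squares, proved for
triples by Hooley \cite{Hoo}, and our method does not reach it.

Section 2 contains the descent and the proofs of Theorem \ref{thm1} and its
corollaries, granted Theorem \ref{thm2}. Section 3 is devoted to Theorems
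\ref{thm2} and \ref{thm3}.

\section{Descent}

The following lemma applies to $X'$ and hence also to $X$.

\begin{lemma}\label{unram}
The classes $(P_i,\chi)$ belong to $\Br(X'_\sm)$.
\end{lemma}

\begin{proof}
By purity we need only check the residue along a prime divisor on which $P_i$
vanishes. The zero set of $P_i$ in $X'$ is $\{P_i=0\}\times\{N=0\}$, so the
divisor dominates $\{N=0\}$. Its function field therefore contains a copy of
$K$. The residue is a multiple of the restriction of $\chi$ to this field,
which is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix the adelic point $(M_\nu)$ and a neighbourhood of its image. Take a good
set $S$ so large that $c\in\calO_S^*$, that the chosen basis generates the
ring $\calO_{K,S}$ over $\calO_S$, and that this ring is principal. Let
$\calX$ be the smooth locus of the $\calO_S$-scheme defined by \eqref{main}.
Enlarging $S$, we arrange that $\calB$ extends to $\calX$, and that for
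$\nu\notin S$ we have $M_\nu\in\calX(\calO_\nu)$ and the neighbourhood imposes
only this condition at $\nu$.

The evaluation of $\calB$ is locally constant. For $\nu\in S$ we may
therefore move $M_\nu=(\bft_\nu,\bfz_\nu)$ so that all
$L_i(\bft_\nu)\neq0$. Since the point is unbounded, we may also assume that
$\bfa=(\bft_\nu)_{\nu\mid\infty}$ satisfies the hypothesis of Theorem
\ref{thm2}. Places outside $S$ contribute nothing to the Brauer--Manin
pairing, so
$$\sum_{\nu\in S}\inv_\nu(L_i(\bft_\nu),\chi)=0$$
for all $i$ and $\chi$. Let $a_i$ be the id\`ele with components
$L_i(\bft_\nu)$ in $S$ and $1$ elsewhere. Class field theory and the norm
limitation theorem give $a_i=\varrho_iN(y_i)$ for some $\varrho_i\in F^*$ and
an id\`ele $y_i$ of $K$. As $\calO_{K,S}$ is principal, we can take $y_i$ to
be a unit outside $S$, and then $\varrho_i\in\calO_S^*$.

Put $\gamma=c^{-1}\prod_i\varrho_i^{e_i}$. For $\nu\in S$ we have
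$\gamma=N(u_\nu)$ with $u_\nu=\bfz_\nu/\prod_i y_{i,\nu}^{e_i}$. Choose
integers $b_i$ with $\sum b_ie_i=1$. Replace $\varrho_i$ by
$\varrho_i\gamma^{-b_i}$ and $y_{i,\nu}$ by $y_{i,\nu}u_\nu^{b_i}$. For
$\nu\in S$ we now have
$$\prod_i\varrho_i^{e_i}=c,\qquad
L_i(\bft_\nu)=\varrho_iN(y_{i,\nu}),\qquad
\bfz_\nu=\prod_i y_{i,\nu}^{e_i}.$$
Apply Theorem \ref{thm2} to the polynomials $L_i/\varrho_i$, and set
$\bfz=\prod y_i^{e_i}$. Then $(\bft,\bfz)$ is an $S$-integral solution of
\eqref{main} close to $M_\nu$ for finite $\nu\in S$. Let $\grp\notin S$. By
(iii), $\bfz$ lies in at most one prime of $K$ above $\grp$, and such a prime
has degree one over $\grp$. So at most one linear factor of $N$ vanishes at
$\bfz$ modulo $\grp$, and the gradient of $N$ does not vanish there. Thus
$(\bft,\bfz)\in\calX(\calO_S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $Z$ be the set of $\bfu$ for which some $P_i(\bfu,\cdot)$ is the zero
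polynomial. It has codimension at least $2$, because the $P_i$ are
irreducible. Choose a large $S$ as above, containing a finite place. For
$\nu\in S$ move $M_\nu=(\bfu_\nu,\bft_\nu,\bfz_\nu)$ so that no $P_i$ vanishes
at $M_\nu$ and the $P_i(\bfu_\nu,\cdot)$ have degree one and satisfy
Condition I.

The complement of $Z$ in affine space satisfies strong approximation off the
infinite places \cite[Prop.~3.6]{CX}. So there is an $S$-integral $\bfu$,
close to $\bfu_\nu$ for finite $\nu\in S$, which avoids $Z$ modulo every
$\grp\notin S$. The fibre over $\bfu$ has points close to $M_\nu$ for finite
$\nu\in S$. For $\nu\notin S$ it has integral points at which all $P_i$ are
units. At the infinite places the norm is surjective and the characters
$\chi$ are trivial, so we may choose any large and general $\bft$. This gives
an unbounded adelic point of the fibre which is orthogonal to $\calB$ and
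lies in the required neighbourhood. Now apply Theorem \ref{thm1} to the
fibre.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
After grouping factors we may assume that the polynomials $L_i$ are pairwise
non-proportional. By \cite[Thm.~2.1]{SS} it is enough to prove the Hasse
principle and weak approximation for the varieties
$L_i(\bft)=\varrho_iN(y_i)\neq0$, where $\varrho_i\in F^*$. Let local points
$(\bft_\nu,y_{i,\nu})$ be given on a large finite set $S$. The homogeneous
system
$$t_0=N(y_0),\qquad \varrho_i^{-1}t_0L_i(\bft/t_0)=N(y_i)$$
satisfies Condition I, and has local points with $t_0=y_0=1$. Apply Theorem
\ref{thm2} with $\bfa=(1,\bft_\nu)_{\nu\mid\infty}$. The point
$(\bft/t_0,y_i/y_0)$ gives all the required approximations, except that of
$y_{i,\nu}$ at the infinite places. Let $R$ be the torus $N(y)=1$. By (ii),
the remaining discrepancy is removed by an element of the identity component
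of $\prod_{\nu\mid\infty}R(F_\nu)$. The closure of $R(F)$ in
$\prod_{\nu\in S}R(F_\nu)$ is open \cite[\S3]{San}, so it contains this
component. We finish by multiplying each $y_i$ by a suitable element of
$R(F)$.
\end{proof}

\section{Prime values}

\subsection{Preliminaries}
We write $\E$ for an average over a finite set and $\Nm$ for the absolute
norm. Let $k$ be a number field and $\kappa_k$ the residue of its zeta
function at $1$. Put $\Lambda_k(\gra)=\log\Nm\gra$ if $\gra$ is a non-zero
prime ideal, and $\Lambda_k(\gra)=0$ otherwise. For a positive integer $W$
put
$$\Lambda_{k,W}(\gra)=\kappa_k^{-1}\prod_{\grp\mid W}(1-1/\Nm\grp)^{-1}$$
if $\gra$ is coprime to $W$, and $\Lambda_{k,W}(\gra)=0$ otherwise. If $g$ is
a function on ideals and $\grc$ is a non-zero ideal, let
$g^\grc(\xi)=g(\xi\grc^{-1})$ for $\xi\in\grc$.

We use two results from the literature. The first is the main theorem of
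\cite{Kai}, where prime powers are also counted; they contribute to the error
term only. For $t=1$ it is Mitsui's prime number theorem.

\begin{theorem}[Kai]\label{kai}
Let $\psi_1,\ldots,\psi_t:\Z^d\to\grc$ be affine-linear maps. Suppose that
the linear part of each has finite cokernel, and that this remains true after
restriction to the kernel of the linear part of any other. Let
$\Omega\subset\R^d$ be bounded and convex. As $T\to\infty$ we have
$$T^{-d}\sum_{x\in\Z^d\cap T\Omega}\ \prod_i\Lambda_k^\grc(\psi_i(x))
\longrightarrow\kappa_k^{-t}\vol(\Omega)\prod_p\beta_p,$$
where $\beta_p$ is the mean of
$\prod_i\kappa_k\Lambda_{k,p}^\grc(\psi_i(x))$ over $x$ modulo $p$.
\end{theorem}

In our applications the linear parts are homomorphisms of $\calO_k$-modules.
If any two of them are jointly surjective modulo $p$, inclusion--exclusion at
each prime above $p$ gives
\begin{equation}\label{beta}
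\beta_p=1+O_{k,t}(p^{-2}).
\end{equation}

For the second result, let $U_1,\ldots,U_s$ be finite sets, $s\geq3$. For a
function $h$ on $\prod_{j\neq i}U_j$ put
$$\|h\|_\square=\sup\Big|\E\,h\prod_{j\neq i}a_j\Big|,$$
where $a_j$ ranges over $\{0,1\}$-valued functions on this product that do not
depend on the $j$-th coordinate. A sequence of systems of non-negative
functions $\nu_i$ on $\prod_{j\neq i}U_j$ is \emph{pseudorandom} if
\begin{equation}\label{lfc}
\E_{u^{(0)},u^{(1)}\in\prod U_j}\ \prod_{i=1}^s\ \prod_{\omega\in\{0,1\}^{s-1}}
\nu_i\big((u_j^{(\omega_j)})_{j\neq i}\big)^{n_{i,\omega}}=1+o(1)
\end{equation}
for all exponents $n_{i,\omega}\in\{0,1\}$. The Cauchy--Schwarz inequality
then gives $\|\nu_i-1\|_\square=o(1)$.

\begin{theorem}[{Conlon, Fox and Zhao \cite[Thm.~2.17]{CFZ}}]\label{cfz}
Let $(\nu_i)$ be pseudorandom, and let $0\leq g_i\leq\nu_i$ and
$0\leq\tilde g_i\leq1$. If $\|g_i-\tilde g_i\|_\square=o(1)$ for all $i$, then
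$\E\prod g_i=\E\prod\tilde g_i+o(1)$.
\end{theorem}

Let $Y$ be a positive integer and $g$ a function on $\Z^d$. Restrict $g$ to
$[-Y,Y]^d$ and extend it by zero to $(\Z/5Y)^d$. We denote the Gowers $U^l$
norm of the result by $\|g\|_{l,Y}$. Since $4Y<5Y$, this norm counts genuine
parallelepipeds in $\Z^d$. It is non-decreasing in $l$, and for $l\geq2$ it
is unchanged when $g$ is multiplied by a character of $\Z^d$. For functions
on $\grc$ we define it using a fixed $\Z$-basis.

\begin{lemma}\label{gowers}
Let $W=\prod_{p\leq w}p$. For fixed $k$, $\grc$ and $l$ we have
$$\lim_{w\to\infty}\ \limsup_{Y\to\infty}\
\|\Lambda_k^\grc-\Lambda_{k,W}^\grc\|_{l,Y}=0.$$
\end{lemma}

\begin{proof}
The $2^l$-th power of the norm is an alternating sum over the set $I$ of
vertices at which $\Lambda_k$ occurs. Split the variables into classes modulo
$W$ and apply Theorem \ref{kai}. The term indexed by $I$ tends to
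$$C\prod_{p\leq w}\beta_p\prod_{p>w}\beta_p(I).$$
Here $C$ is independent of $I$ and $w$, while $\beta_p$ and $\beta_p(I)$ are
the local factors for all vertices and for those in $I$. By \eqref{beta} the
alternating sum of these limits is $O(1/w)$.
\end{proof}

\subsection{Correlation sequences}
A map of abelian groups has degree at most $e$ if its $(e+1)$-fold
differences vanish. A \emph{correlation sequence} of length $J$ and degree at
most $e$ on a lattice is a function
$$D(\xi)=\E_{y\in\calG}\prod_{j=1}^Jf_j(y+\varphi_j(\xi)).$$
Here $\calG$ is any finite abelian group, $|f_j|\leq1$, and the $\varphi_j$
are maps of degree at most $e$ from the lattice to $\calG$. The next lemma is
a variant of \cite[Lemma 3.5]{FHK}, proved by Bergelson's PET induction
\cite{Ber}.

\begin{lemma}\label{pet}
There is $l=l(J,e)$ such that, for every such $D$ on $\Z^d$ and every
function $g$ supported on $[-Y,Y]^d$,
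$$\Big|\sum_\xi g(\xi)D(\xi)\Big|\leq(5Y)^d\|g\|_{l,Y}.$$
\end{lemma}

\begin{proof}
Call two non-constant maps equivalent if they have the same degree and their
difference has smaller degree. The weight of the family $(\varphi_j)$ lists
the number of equivalence classes in each degree. We order weights
lexicographically, starting from the highest degree. We prove the existence
of $l$ for each weight and each $J$ by induction on the weight. If all the
maps are constant, so is $D$, and $l=1$ works.

Otherwise let $I$ index the non-constant maps, and let $\varphi_1$ have least
degree among them. The Cauchy--Schwarz inequality in $y$ gives
$$\Big|\sum_\xi g(\xi)D(\xi)\Big|^2
\leq\sum_h\sum_\xi g(\xi+h)\overline{g(\xi)}\,D_h(\xi),$$
where $D_h$ is a correlation sequence formed with the maps
$$\varphi_j(\xi+h)-\varphi_1(\xi),\qquad
\varphi_j(\xi)-\varphi_1(\xi),\qquad j\in I.$$
This family has one class fewer in degree $\deg\varphi_1$, and the same number
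of classes in each higher degree. It has at most $2J$ members, so only
finitely many weights arise. By induction one value of $l$ serves for all
$h$. At most $(5Y)^d$ values of $h$ contribute, and H\"older's inequality
bounds the right-hand side by $(5Y)^{2d}\|g\|_{l+1,Y}^2$.
\end{proof}

\subsection{Sums over norms}
Fix a Galois extension $E/F$ with group $G$, a length $J$, and a smooth
function $\phi$ with compact support in $V^*$. Given $T\geq1$ and a
correlation sequence $D$ on $\calO$ of length $J$ and degree at most one,
define
$$\Theta(\gra)=T^{-m}\sum_{x\in\calO,\ x\calO=\gra}\phi(x/T)D(x).$$
By Dirichlet's unit theorem the sum has $O(1)$ non-zero terms. It vanishes
unless $\Nm\gra\asymp T^m$.

Let $H$ be a subgroup of $G$, with fixed field $k$ of degree $d$ over $\Q$.
Let $\psi$ be a linear character of $H$. We also view $\psi$ as a completely
multiplicative function on the ideals of $k$, vanishing at the primes that
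ramify in $E$. For a function $g$ on these ideals and a non-zero ideal $\grb$
of $\calO$ put
$$S_\psi(g,\grb)=\Nm\grb\sum_{\grA}\psi(\grA)g(\grA)\,
\Theta(\grb N_{k/F}\grA).$$
Below, $\grc$ runs over a fixed set of integral representatives of the ideal
classes of $k$.

\begin{lemma}\label{norms}
There are constants $l\geq2$ and $C$, independent of $T$, $D$, $g$ and
$\grb$, with the following property. If $T^m\geq\Nm\grb$ and
$Y=\lceil C(T^m/\Nm\grb)^{1/d}\rceil$, then
$$S_\psi(g,\grb)\ll\max_\grc\|g^\grc\|_{l,Y}.$$
The implied constant is also independent of $T$, $D$, $g$ and $\grb$.
\end{lemma}

\begin{proof}
Write $N=N_{k/F}$ and $\grA=\xi\grc^{-1}$ with $\xi\in\grc$. The class of
$\grc$ contributes only if $\grb N(\grc)^{-1}$ is principal. Choose a
generator $b$ of this ideal with all conjugates of size
$\asymp(\Nm\grb)^{1/m}$. Let $\eps$ run over representatives of the finite
group $\calO^*/N(\calO_k^*)$, and let $U$ be the group of units of relative
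norm one. The generators of $\grb N\grA$ are the elements $\eps bN(\xi)$,
where $\xi$ runs over the generators of $\grA\grc$ modulo $U$.

By the unit theorem, $U$ is discrete and cocompact in the kernel of
$N:(k\otimes\R)^*\to V^*$. So there is a smooth function $\omega$ on
$(k\otimes\R)^*$, invariant under positive scalars, such that
$\sum_{u\in U}\omega(u\xi)=1$ and $N$ is proper on the support of $\omega$.
Thus $S_\psi(g,\grb)$ is a sum of $O(1)$ terms
$$\frac{\Nm\grb}{T^m}\sum_{\xi\in\grc}g^\grc(\xi)\,\psi(\xi\grc^{-1})\,
\omega(\xi)\,\phi(\eps bN(\xi)/T)\,D(\eps bN(\xi)).$$

The value $\psi(\xi\grc^{-1})$ depends only on the signs of $\xi$ and on its
class modulo a fixed ideal. Fix the signs. If $C$ is large, the product of
$\omega$ and $\phi$ is then a smooth function of $\xi/Y$ supported in
$[-1,1]^d$, with uniformly bounded derivatives. Fourier inversion expresses
the three middle factors as a combination of characters of $\grc$ of total
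mass $O(1)$. The last factor is a correlation sequence on $\grc$ of length
$J$ and degree at most $[k:F]$. Since $Y^d\asymp T^m/\Nm\grb$, the result
follows from Lemma \ref{pet}.
\end{proof}

Let $Q$ be large. For each conjugacy class of $G$ choose a set of
$\gg Q/\log Q$ primes of $F$ with this Frobenius class, whose norms are
distinct prime numbers in $(Q,2Q]$. This is possible by the Chebotarev
theorem. We write $\calP_\sigma$ for the set attached to the class of
$\sigma$.

\begin{lemma}\label{insert}
Fix $W$, $\grb$ and $\sigma\in H$, and let $Q$ be large in terms of $W$. Then
$$\limsup_{T\to\infty}\ \sup_D\ \big|S_\psi(\Lambda_{k,W},\grb)
-\psi(\sigma)\,\E_{\grp\in\calP_\sigma}S_\psi(\Lambda_{k,W},\grb\grp)\big|
\ll_W Q^{-1/2^l}\log Q,$$
with an implied constant independent of $\grb$.
\end{lemma}

\begin{proof}
Above each $\grp\in\calP_\sigma$ choose a prime of $E$ with Frobenius element
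$\sigma$, and let $\grP$ be the prime of $k$ below it. Then
$N_{k/F}\grP=\grp$ and $\psi(\grP)=\psi(\sigma)$. Put
$$\mu(\grA)=\E_{\grp\in\calP_\sigma}\Nm\grp\cdot1_{\grP\mid\grA}.$$
The difference in the statement is $S_\psi(\Lambda_{k,W}(1-\mu),\grb)$. The
functions $\Lambda_{k,W}^\grc$ and $\mu^\grc$ have coprime periods, and
$\mu^\grc$ factors through $\prod_p\F_p$, where $p$ runs over the norms of
the primes in $\calP_\sigma$. By Lemma \ref{norms} it suffices to bound the
$U^l$ norm of $\mu^\grc-1$ on this finite group.

Write $\mu^\grc-1=\E_p\delta_p$, where $\delta_p=p1_{\{0\}}-1$ on $\F_p$.
Expand the $2^l$-th power of the norm. Each vertex of the cube is assigned a
prime, and we group the vertices into blocks having the same prime. The
average factors over the blocks. A block with one vertex contributes zero. A
block with $b\geq2$ vertices contributes $O(Q^{b-2})$, since any two vertices
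are independent and uniformly distributed in $\F_p$. Summing over the primes,
a partition into $j\geq1$ blocks contributes
$$\ll|\calP_\sigma|^{j-2^l}Q^{2^l-2j}\ll Q^{-j}(\log Q)^{2^l}.$$
This proves the lemma.
\end{proof}

\subsection{Non-abelian characters}
The following estimate is the main step of the paper. Ramified primes are
omitted from all sums involving a Frobenius class $\Fr$.

\begin{proposition}\label{orth}
Let $\chi$ be an irreducible character of $G$ of degree greater than one.
Then, uniformly for correlation sequences $D$ on $\calO$ of length $J$ and
degree at most one,
$$\sum_{x\in\calO}\Lambda_F(x\calO)\,\chi(\Fr_{x\calO})\,\phi(x/T)D(x)
=o(T^m).$$
\end{proposition}

\begin{proof}
Consider any sequence of pairs $(T,D)$ with $T\to\infty$. Write $\LIM$ for
the limit along a non-principal ultrafilter on this sequence, followed by the
limit along a non-principal ultrafilter in $Q$. For a finite list
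$\bfsig=(\sigma_1,\ldots,\sigma_j)$ of elements of $G$, possibly empty, let
$\E_\bfsig$ be the average over $\grb=\grp_1\cdots\grp_j$ with
$\grp_i\in\calP_{\sigma_i}$. Define a class function
$\tau\mapsto M(\bfsig;\tau)$ by requiring that
\begin{equation}\label{defM}
\E_{\tau\in G}\,h(\tau)M(\bfsig;\tau)
=\LIM\ \E_\bfsig\,\Nm\grb\sum_\grp\Lambda_F(\grp)h(\Fr_\grp)\Theta(\grb\grp)
\end{equation}
for all class functions $h$. The expressions on the right are bounded, by
Chebyshev's estimate. Clearly $M(\bfsig;\tau)$ depends only on the conjugacy
classes of the $\sigma_i$, and not on their order. It is enough to show that
$M(\emptyset;\tau)$ depends only on the image of $\tau$ in $G^\ab$, for then
\eqref{defM} vanishes when $\bfsig=\emptyset$ and $h=\chi$.

Let $\psi$ be a linear character of a subgroup $H$, with fixed field $k$, and
put
$$M_\psi(\bfsig)=\E_{\t\in H}\,\psi(\tau)M(\bfsig;\tau).$$
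By Frobenius reciprocity this equals \eqref{defM} with $h=\Ind_H^G\psi$. The
value $h(\Fr_\grp)$ is the sum of $\psi(\grP)$ over the primes $\grP$ of $k$
of degree one above $\grp$. Primes of higher degree are negligible, so
$$M_\psi(\bfsig)=\LIM\ \E_\bfsig\,S_\psi(\Lambda_k,\grb).$$
Lemmas \ref{gowers} and \ref{norms} allow us to replace $\Lambda_k$ by
$\Lambda_{k,W}$, with an error that tends to zero as $w\to\infty$. We then
apply Lemma \ref{insert}, change back to $\Lambda_k$, and let $w\to\infty$.
The outcome is
\begin{equation}\label{key}
M_\psi(\bfsig)=\psi(\sigma)\,M_\psi(\bfsig,\sigma)
\qquad\text{for all }\sigma\in H.
\end{equation}

Now let $H$ be nilpotent, and let $\theta$ be a non-linear irreducible
character of $H$. Then $\theta=\Ind_{H_1}^H\psi$ for a linear character
$\psi$ of a proper subgroup $H_1$. There are $\sigma,\sigma'\in H_1$,
conjugate in $H$, with $\psi(\sigma)\neq\psi(\sigma')$. Indeed, otherwise we
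would have $|\theta|=\Ind_{H_1}^H1$ pointwise, and the latter character has
norm greater than one. Since $M_\psi(\bfsig,\sigma)=M_\psi(\bfsig,\sigma')$,
formula \eqref{key} for $H_1$ gives $M_\psi(\bfsig)=0$. This means that
$\E_{\tau\in H}\theta(\tau)M(\bfsig;\tau)=0$. Hence for $\tau\in H$ we have
$$M(\bfsig;\tau)=\sum_\psi M_\psi(\bfsig)\overline{\psi(\tau)},$$
the sum being over the linear characters of $H$. Applying \eqref{key} once
more, we obtain
\begin{equation}\label{merge}
M(\bfsig,\sigma;\tau)=M(\bfsig;\sigma\tau)
\quad\text{whenever $\sigma$ and $\tau$ generate a nilpotent group.}
\end{equation}

Let $\Gamma$ be the commutative monoid generated by symbols $[\sigma]$,
$\sigma\in G$, with three kinds of relations: $[1]=1$; conjugate elements
have the same symbol; and $[\sigma][\tau]=[\sigma\tau]$ whenever $\sigma$ and
$\tau$ generate a nilpotent group. Each generator has finite order, so
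$\Gamma$ is a finite abelian group. For such $\sigma$ and $\tau$,
\eqref{merge} gives
$$M(\bfsig,\sigma,\tau;1)=M(\bfsig,\sigma;\tau)=M(\bfsig;\sigma\tau)
=M(\bfsig,\sigma\tau;1).$$
It also gives $M(\bfsig,1;1)=M(\bfsig;1)$. Therefore $M(\bfsig;1)$ depends
only on $\prod[\sigma_i]\in\Gamma$. In particular
$M(\emptyset;\tau)=M(\tau;1)$ depends only on $[\tau]$.

Finally, let $\lambda$ be a character of $\Gamma$. The class function
$\tau\mapsto\lambda([\tau])$ restricts to a linear character on every
nilpotent subgroup of $G$. By Brauer's theorem \cite[\S11.1]{Ser} it is a
virtual character of $G$. It has absolute value one everywhere and takes the
value $1$ at the identity, so it is a linear character. Thus $[\tau]$ depends
only on the image of $\tau$ in $G^\ab$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
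We may assume $s\geq3$. Indeed, we can adjoin new variables $t'$ and
polynomials $1+ft'$, where $f\in\grf$ is a positive integer. Let
$\Gamma_j\subset\calO^r$ be the kernel of $\ell_j$. By Condition I,
$\ell_i(\Gamma_j)$ is a non-zero ideal for $i\neq j$, and we can write
$\bfa=\sum\bfa_j$ with $\bfa_j\in\Gamma_j\otimes\R$.

Fix a large $w$ and a small $\eps>0$, and let $W=\prod_{p\leq w}p$. Choose
$\bft_0\in\calO^r$ with $\prod L_i(\bft_0)$ coprime to $W$. Put
$$U_j=\{\bfu\in W\Gamma_j:\ |\bfu-T\bfa_j|\leq\eps T\}.$$
For $\bfu_j\in U_j$ let $x_i=L_i(\bft_0+\bfu_1+\cdots+\bfu_s)$. This element
does not depend on $\bfu_i$, and it is congruent to $1$ modulo $\grf$. For
large $T$ the point $x_i/T$ stays in a fixed compact set of totally positive
elements. Define
$$\nu_i=\Lambda_F(x_i\calO)/\Lambda_{F,W}(\calO).$$
Let $g_i=\nu_i$ if $x_i\calO$ is a prime that splits completely in $E$, and
$g_i=0$ otherwise.

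Consider the affine-linear maps that occur in \eqref{lfc}. Given any two of
them, each involves a variable that is absent from the other. So Theorem
\ref{kai} applies, and for $p>w$ we have \eqref{beta}. The factors with
$p\leq w$ cancel against the normalisation of $\nu_i$. Hence the left-hand
side of \eqref{lfc} is $1+O(1/w)+o(1)$ as $T\to\infty$.

Let $G=\Gal(E/F)$ and $\delta=|G^\ab|/|G|$. The linear characters of $G$ are
trivial on $\Fr_{x_i\calO}$, by the hypothesis on $\grf$. Therefore
$g_i-\delta\nu_i=h(x_i)$, where
$$h(x)=\frac{\Lambda_F(x\calO)}{|G|\,\Lambda_{F,W}(\calO)}
\sum_{\chi(1)>1}\chi(1)\chi(\Fr_{x\calO}).$$
We claim that, for fixed $w$ and $\eps$,
\begin{equation}\label{cut}
\|g_i-\delta\nu_i\|_\square=o(1)\qquad\text{as }T\to\infty.
\end{equation}

By symmetry we may take $i=s$. For $j<s$, split $U_j$ into $O(|U_j|T^{-m})$
subsets on each of which $\ell_s$ is injective, and use $v_j=\ell_s(\bfu_j)$
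as a variable. Write $b=L_s(\bft_0)$. It is enough to show that
\begin{equation}\label{cutsum}
\sum_{v_1,\ldots,v_{s-1}\in\calO}(h\phi_T)(b+v_1+\cdots+v_{s-1})
\prod_{j<s}a_j(v)=o(T^{m(s-1)}).
\end{equation}
Here $\phi_T(x)=\phi(x/T)$, where $\phi$ is smooth, has compact support in
$V^*$, and equals $1$ on the range of $x_s/T$. The function $a_j$ is bounded
by $1$, does not depend on $v_j$, and is supported where the other variables
are $O(T)$.

Let $q\asymp T$ be an integer so large that the equation $x=b+\sum v_j$, in
these ranges, is equivalent to the congruence modulo $q$. Regard the $a_j$ as
functions on $(\calO/q)^{s-1}$. Let $\calG$ be the subgroup where the
coordinates add up to zero, and let $\mathbf e_j$ be the standard basis
vectors. Since $a_j$ is constant in the direction $\mathbf e_j$, the sum in
\eqref{cutsum} equals
$$q^{m(s-2)}\sum_{x\in\calO}h(x)\phi(x/T)\
\E_{y\in\calG}\prod_{j<s}a_j\big(y+(x-b)(\mathbf e_1-\mathbf e_j)\big).$$
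The inner average is a correlation sequence of length $s-1$ and degree at
most one. Proposition \ref{orth} now gives \eqref{cutsum}, and so
\eqref{cut}.

Let $w\to\infty$ and $\eps\to0$, and let $T\to\infty$ fast enough. Then
$(\nu_i)$ is pseudorandom and $\|g_i-\delta\|_\square=o(1)$. Theorem
\ref{cfz} gives $\E\prod g_i=\delta^s+o(1)$. For fixed $w$ and $\eps$, the
points where $x_i\calO=x_j\calO$ for some $i\neq j$ form a proportion
$O(T^{-m})$ of the total, as one sees by varying $\bfu_i$ alone. The weight
$\prod g_i$ is $O((\log T)^s)$, so these points contribute $o(1)$. Any other
point with $\prod g_i>0$ gives the required $\bft=\bft_0+\sum\bfu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $N_i=N_{K_i/F}$ and $n_i=[K_i:F]$, and let $n_0=\prod n_i$. Choose an
ideal $\grm_0$, supported in $S$, such that multiplying $y_i$ by an element
congruent to $1$ modulo $\grm_0$ does not disturb the required approximation.
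By Chevalley's theorem \cite{Che} there is a multiple $\grm$ of $\grm_0$ with
the following property. Every totally positive unit of $\calO$ congruent to
$1$ modulo $\grm$ is the $n_0$-th power of a totally positive unit congruent
to $1$ modulo $\grm_0$.

Add the prime factors of $\grm$ to $S$. At each new place choose an integral
solution of \eqref{system} with all $L_i(\bft_\nu)$ units, which exists
because $S$ was good. It suffices to prove the theorem for this larger set.
Let $E$ be the Galois closure over $F$ of the compositum of the narrow ray
class fields of the $K_i$ modulo $\grm$. It is unramified outside $S$. Choose
$\grf$ as in Theorem \ref{thm3}, divisible by $\grm$, whose prime factors are
exactly the finite places in $S$.

By Dirichlet's theorem for $K_i$ there is $\eta_i\in K_i^*$, very close to
$y_{i,\nu}$ for finite $\nu\in S$ and with the prescribed signs, that
generates a prime of degree one in $\calO_{K_i,S}$. Let $\grq_i$ be the prime
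of $F$ below it. We choose the $\grq_i$ distinct, and so large that Condition
I holds modulo each of them. By strong approximation there is
$\bft_0\in\calO_S^r$, very close to $\bft_\nu$ for finite $\nu\in S$, such
that $L_i(\bft_0)$ has valuation $1$ at $\grq_i$ and valuation $0$ at
$\grq_j$ for $j\neq i$. Let $\theta$ generate a high power of the ideal
$\grf\grq_1\cdots\grq_s$, and put
$$L_i'(\bfu)=L_i(\bft_0+\theta\bfu)/N_i(\eta_i).$$
These polynomials have coefficients in $\calO$. They are congruent to $1$
modulo $\grf$, and to units modulo each $\grq_j$. Modulo any other prime they
are non-constant, and that prime has norm greater than $s$. Hence their
product has no fixed prime divisor. Their linear parts are totally positive
at $\bfa/\theta$.

Theorem \ref{thm3} provides $\bfu$, close to $T\bfa/\theta$ relative to $T$,
such that the $\pi_i=L_i'(\bfu)$ are totally positive and generate large
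distinct primes that split completely in $E$. A prime of $K_i$ above $\pi_i$
is then generated by a totally positive $\xi_i\equiv1\bmod\grm$. The quotient
$N_i(\xi_i)/\pi_i$ is a totally positive unit congruent to $1$ modulo $\grm$.
So it equals $\epsilon_i^{n_0}$ for a totally positive unit
$\epsilon_i\equiv1\bmod\grm_0$. Set
$$\bft=\bft_0+\theta\bfu,\qquad y_i=\eta_i\xi_i\epsilon_i^{-n_0/n_i}.$$
This is an $S$-integral solution of \eqref{system}, and it satisfies (i),
(ii) and (iv). In $\calO_S$ the element $L_i(\bft)$ generates $\grq_i\pi_i$,
which gives (iii).
\end{proof}

\end{document}
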